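\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ocn}{\odot}
\newcommand{\bs}{\backslash}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sD}{\mathsf D}
\newcommand{\boL}{\mathbb L}
\newcommand{\boR}{\mathbb R}
\newcommand{\sop}{{\mathsf{op}}}
\newcommand{\bb}{{\mathsf b}}
\newcommand{\acp}{{\mathsf{acp}}}
\newcommand{\caap}{{\mathsf{caap}}}
\newcommand{\smooth}{{\operatorname{\mathsf{--smooth}}}}
\newcommand{\contra}{{\operatorname{\mathsf{--contra}}}}
\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Smooth duality via invariants and traces}
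\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give an elementary proof of Positselski's involutive duality theorem
for complexes of smooth representations of a locally profinite group,
including the underlying derived equivalence between smooth modules and
contramodules.
 On modules that are injective over a compact open subgroup, the duality
simply replaces each space of invariants by its dual vector space.
 The theorem thus reduces to the fact that a vector space is reflexive
if and only if it is finite-dimensional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\medskip

\subsection{{}}
 Classical smooth duality rests on one formula.
 If $M$ is a smooth complex representation of a locally profinite
group $G$, and $U\subset G$ is a compact open subgroup, then
the $U$-invariants of the contragredient representation form the dual
vector space to~$M^U$.
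 It follows at once that admissible representations are reflexive.
 The formula is proved by averaging over $U$, and it fails for
a $p$-adic Lie group in characteristic~$p$.

\subsection{{}}
 Positselski~\cite{Psm} constructed a duality which works in this case,
too.
 Let $k$ be a field, and assume that $G$ has a compact open subgroup $H$
of finite $k$-cohomological dimension.
 The full dual space $M^\vee=\Hom_k(M,k)$ of a smooth $G$-module is
a \emph{$G$-contramodule}, and there is a triangulated
equivalence~\cite[Theorem~4.1]{Psm}
$$
 \boR\Psi\colon\sD(G\smooth_k)\,\simeq\,\sD(G\contra_k):\!\boL\Phi.
$$
 Put $\Delta(M^\bu)=\boL\Phi(M^{\bu\vee})$.
 The main result of that paper~\cite[Theorem~6.3]{Psm} says that, when
$H$ is also quasi-cocoherent, the passage to the dual space is
an anti-equivalence
$$
 \sD^\bb_\acp(G\smooth_k)^\sop\,\simeq\,\sD^\bb_\caap(G\contra_k)
$$
and $\Delta$ is an involutive auto-anti-equivalence of
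$\sD^\bb_\acp(G\smooth_k)$.
 The subscripts are finiteness conditions on the cohomology, recalled in
Section~\ref{involutive-secn}.
 For a $p$-adic Lie group, $\acp$ just means admissible.

 We prove both results in their original generality, starting from
the definitions (Theorems~\ref{derived-equivalence}
and~\ref{main-theorem}).

\subsection{{}}
 The proof restores the classical formula.
 One has
$$
 M^*:=\Phi(M^\vee)=\varinjlim\nolimits_U(M^U)^\vee,
$$
where the transition maps are transposed to the traces, so no division
is involved.
 When $M$ is injective over $H$, a look at the regular representation
shows that
$$
 (M^*)^U=(M^U)^\vee\qquad\text{for all open $U\subset H$}.
$$
 The biduality maps of the vector spaces $M^U$ then glue to a morphism
$M\rarrow M^{**}$.
 For a complex $M^\bu$ of such modules, this morphism is
a quasi-isomorphism exactly when all the spaces $H^i(U,M^\bu)$ are
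finite-dimensional.
 Coherence is only needed afterwards, to restate this condition in terms
of the cohomology modules.

 All the resolutions, of modules and contramodules alike, come from
a single finite resolution $I^\bu$ of the trivial $G$-module: they are
$M\ot_kI^\bu$ and $\Hom_k(I^\bu,P)$.

\subsection{{}}
 Higher smooth duals in natural characteristic were introduced by
Kohlhaase~\cite{Koh}.
 The proof in~\cite{Psm} uses semialgebras, resolutions of
semicontramodules, and the semi-infinite Tor and Ext
of~\cite{Psemi}, together with a duality theory for quasi-finite
comodules.
 The derived equivalence can also be obtained from tilting
theory~\cite[Example~10.10]{PS}.

 For $p$-adic Lie groups, Schneider and Sorensen~\cite{SS} studied
the derived internal Hom into~$k$, using Poincar\'e duality and
Kohlhaase's computations.
 They characterized its reflexive objects by finiteness of
hypercohomology~\cite[Theorem~4.5]{SS}.
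 Our Theorem~\ref{biduality-theorem} is the counterpart of their
criterion for~$\Delta$, and the truncation argument in
Lemma~\ref{acp-lemma} follows~\cite[Proposition~4.9]{SS}.
 Heyer and Mann~\cite[Section~5]{HM} treat duality for admissible
complexes over general locally profinite groups of locally finite
cohomological dimension, by means of an $\infty$-categorical six-functor
formalism.

 None of these theories is used below.
 We assume only basic homological algebra of profinite groups and
the definition of a derived category.

\subsection{{}}
 The ingredients have a history of their own.
 For profinite groups, the inductive limit of duals along transposed
corestrictions is the construction of Tate and Verdier, found in
the appendices to~\cite{SerCG}.
 Systems of modules linked by both inclusions and norms are familiar in
Iwasawa theory; see Vauclair~\cite{Vau} for their relation to duality.
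 Lemma~\ref{hom-lemma}(b) is the usual tensor identity for Hopf
algebras; for a contramodule version over algebraic groups,
see~\cite[Section~1]{Joh}.
 The statement of Proposition~\ref{underived-prop} is essentially
\cite[Proposition~3.4]{Psm}.
 What we add is the observation that these elementary devices suffice to
prove the whole theorem.

\Section{Smooth Modules and Contramodules} \label{modules-secn}

 Throughout, $k$ is a field, $G$ is a locally profinite group, and
$H\subset G$ is a compact open subgroup.
 The letters $U$ and $W$ denote open subgroups of $H$, and $V$ denotes
a $k$-vector space.
 No condition is imposed on $H$ until Section~\ref{derived-secn}.

\subsection{Definitions}
 For a locally profinite space $X$, let $V(X)$ be the space of compactly
supported locally constant functions $X\rarrow V$, and $V[[X]]$
the space of compactly supported finitely additive $V$-valued measures
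on the open-closed subsets of~$X$.
 For compact $X$ one has $V[[X]]=\Hom_k(k(X),V)$.
 Every integral below is that of a locally constant function against
such a measure, so it is a finite sum.

 A \emph{$G$-contramodule} is a vector space $P$ with a linear map
$\pi\colon P[[G]]\rarrow P$ which takes the point measure at~$1$ with
the value $p$ to~$p$, and satisfies
\begin{equation} \label{assoc}
 \pi(\mathrm{mult}_*\nu)=\pi\bigl(X\mapsto\pi(\nu(X\times{-}))\bigr),
 \qquad \nu\in P[[G\times G]].
\end{equation}
 Here $\mathrm{mult}_*$ is the pushforward along the multiplication map.
 Applying $\pi$ to the point measure at $g$ with the value $p$ defines
an action $(g,p)\mapsto gp$.
 (The conventions of~\cite{Psm} differ from ours by $g\mapsto g^{-1}$.)
 Since $V\mapsto V[[G]]$ is exact, the contramodules form an abelian
category $G\contra_k$, with kernels and cokernels computed in vector
spaces.
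 Any vector space has the \emph{trivial} contraaction $\pi(\mu)=\mu(G)$.
 We denote by $P_U$ the quotient of $P$ by the vectors
$\pi(\mu)-\mu(U)$, where $\mu\in P[[U]]$.

 The category $G\smooth_k$ of smooth $G$-modules is a Grothendieck
category.
 Restriction to an open subgroup preserves injectives, as it has
an exact left adjoint.
 Over the group $H$, the functor $V\mapsto V(H)$, with the action by
left translations, is right adjoint to the forgetful functor from smooth
modules.
 The functor $V\mapsto V[[H]]$, with the contraaction
$\mathrm{mult}_*$, is left adjoint to the forgetful functor from
contramodules, which are by definition the algebras over this monad.
 So the injective smooth $H$-modules are the direct summands of
the modules $V(H)$, and the projective $H$-contramodules are the direct
summands of the contramodules $V[[H]]$.
 A smooth $G$-module is called \emph{$H$-injective}, and
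a $G$-contramodule \emph{$H$-projective}, if its restriction to $H$ is
injective, respectively projective.

\subsection{Diagonal actions}
 For a smooth module $M$ and a contramodule $P$, define a contraaction
on $\Hom_k(M,P)$ by
\begin{equation} \label{diagonal}
 \pi(\mu)(m)=\pi(\mu_m),\qquad
 \mu_m(X)=\int_X d\mu(g)(g^{-1}m)
\end{equation}
(cf.~\cite[Appendix~E]{Psemi}).
 The axiom~\eqref{assoc}, evaluated at $m$, is the same axiom for $P$
and the measure $d\nu(g,h)(h^{-1}g^{-1}m)$.
 Taking $P=V$ with the trivial contraaction, we get the contramodules
$\Hom_k(M,V)$ and $M^\vee=\Hom_k(M,k)$.
 In particular, $\Hom_k(k(H),V)$ is the free $H$-contramodule $V[[H]]$.

\begin{lem} \label{hom-lemma}
 Let $M$ be a smooth $G$-module and $P$ a $G$-contramodule. \par
\textup{(a)} Restriction induces an isomorphism\/
$\Hom_k(M,V)_U\simeq\Hom_k(M^U,V)$. \par
\textup{(b)} If $J$ is an $H$-injective smooth $G$-module, then
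$M\ot_kJ$ is $H$-injective and\/ $\Hom_k(J,P)$ is $H$-projective.
 In particular, $J^\vee$ is $H$-projective.
\end{lem}

\begin{proof}
 Part~(a): apply $\Hom_k({-},V)$ to the exact sequence
$0\rarrow M^U\rarrow M\rarrow M(U)$, whose last map takes $m$ to
the function $u\mapsto u^{-1}m-m$.
 The transpose of this map is $\mu\mapsto\pi(\mu)-\mu(U)$.

 Part~(b): we can assume that $G=H$ and $J=V(H)$.
 Then $M\ot_kJ=(M\ot_kV)(H)$, and replacing a function $\varphi(x)$ by
$x^{-1}\varphi(x)$ turns the diagonal action into the action by
translations.

 Similarly, $\Hom_k(J,P)=\Hom_k(k(H),Q)=Q[[H]]$ for the contramodule
$Q=\Hom_k(V,P)$.
 Define operators $\tau$ and $\tau'$ on this space by
$$
 (\tau\nu)(s)=\pi(s\nu),\qquad
 (\tau'\nu)(s)=\pi(\mathrm{inv}_*(s\nu)),\qquad s\in k(H),
$$
where $\mathrm{inv}(x)=x^{-1}$.
 The axiom~\eqref{assoc} for the pushforwards of $s\nu$ along
$x\mapsto(x^{-1},x)$ and $x\mapsto(x,x^{-1})$ shows that $\tau$ and
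$\tau'$ are mutually inverse.
 The same axiom for the measures $s(gx)\,d\mu(g,x)$, with
$\mu\in Q[[H\times H]]$, says that $\tau$ transforms the free
contraaction into the contraaction~\eqref{diagonal}.
\end{proof}

\subsection{The functors $\Phi$ and $\Psi$}
 The space $S=k(G)$ is a smooth $G$-bimodule; on characteristic
functions, $a1_Xb=1_{aXb}$.
 For $W\subset U$ and $g\in G$ we have
\begin{equation} \label{indicators}
 1_U=\sum_{u\in U/W}u1_W=\sum_{u\in W\bs U}1_Wu,
 \qquad g1_U=1_{gUg^{-1}}\,g.
\end{equation}
 The \emph{contratensor product} $N\ocn P$ of a smooth right $G$-module
$N$ and a contramodule $P$ is the quotient of $N\ot_kP$ by the relations
\begin{equation} \label{contratensor}
 y\ot\pi(\mu)=\int_G yg\ot d\mu(g),\qquad y\in N,\ \ \mu\in P[[G]].
\end{equation}
 In particular, $y\ot gp=yg\ot p$.
 As in~\cite[Section~3.3]{Psm}, put
$$
 \Phi(P)=S\ocn P,\qquad \Psi(M)=\Hom_G(S,M).
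$$
 The group acts on $\Phi(P)$ through its left action on $S$, and
the contraaction on $\Psi(M)$ is $\pi(\mu)(s)=\int_Gd\mu(g)(sg)$.
 These formulas give natural morphisms of smooth modules and of
contramodules
\begin{equation} \label{unit-counit}
 \Phi\Psi(M)\rarrow M,\ \ s\ot f\mapsto f(s);\qquad
 P\rarrow\Psi\Phi(P),\ \ p\mapsto(s\mapsto s\ot p),
\end{equation}
as well as natural linear maps
$$
 \alpha_U\colon\Psi(M)_U\rarrow M^U,\ \ f\mapsto f(1_U);\qquad
 \beta_U\colon P_U\rarrow\Phi(P)^U,\ \ p\mapsto1_U\ot p.
$$
 For $W\subset U$, let $\tr\colon M^W\rarrow M^U$ be the \emph{trace}
$m\mapsto\sum_{u\in U/W}um$.

\begin{lem} \label{limit-lemma}
 The maps $f\mapsto f(1_U)$ and $p\mapsto 1_U\ot p$ induce isomorphisms
$$
 \Psi(M)\simeq\varprojlim\nolimits_U M^U,\qquad
 \varinjlim\nolimits_U P_U\simeq\Phi(P).
$$
 The transition maps are the traces $M^W\rarrow M^U$ and the transfers
$P_U\rarrow P_W$, \ $p\mapsto\sum_{u\in W\bs U}up$.
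 Consequently, the functors\/ $\Phi$ and\/ $\Psi$, with the maps
$\alpha_U$, $\beta_U$, and~\eqref{unit-counit}, commute with
the restriction from $G$ to~$H$.
\end{lem}

\begin{proof}
 The space $S$ is the directed union of its left submodules $k[G/U]$,
and also of its right submodules $k[U\bs G]$, each generated by~$1_U$.
 We have $\Hom_G(k[G/U],M)=M^U$.

 The map $P_U\rarrow k[U\bs G]\ocn P$, \ $p\mapsto1_U\ot p$, is
an isomorphism, with the inverse $1_{Ua}\ot p\mapsto ap$.
 Indeed, we only have to check that the latter rule
respects~\eqref{contratensor}.
 By additivity, we can take $y=1_{Ua}$ and $\mu$ supported in a set
$a^{-1}Ub$.
 The right-hand side of~\eqref{contratensor} then goes to $b\mu(G)$.
 The left-hand side goes to $a\pi(\mu)$, which by~\eqref{assoc} equals
$\pi(\mu')$ for the measure $\mu'(X)=b\mu(a^{-1}Xb)$ on~$U$.
 In $P_U$ we have $\pi(\mu')=\mu'(U)=b\mu(G)$, as required.

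 Now pass to the limits; the transition maps are read off
from~\eqref{indicators}.
 The resulting formulas are the same for $G$ and for~$H$.
 So the comparison morphisms induced by the inclusion $k(H)\subset k(G)$
are bijective.
\end{proof}

\begin{prop} \label{underived-prop}
 The functors\/ $\Psi$ and\/ $\Phi$ are mutually inverse equivalences
between the $H$-injective smooth $G$-modules and the $H$-projective
$G$-contramodules.
 For such objects, all the maps $\alpha_U$ and $\beta_U$ are bijective.
\end{prop}

\begin{proof}
 We must show that $\Psi$ and $\Phi$ interchange the two classes, and
that $\alpha_U$, $\beta_U$, and the maps~\eqref{unit-counit} are
bijective on them.
 By Lemma~\ref{limit-lemma} and additivity, we can assume that $G=H$, \
$M=V(H)$, and $P=V[[H]]$.

 Both $M^U$ and, by Lemma~\ref{hom-lemma}(a), $P_U$ are then the space
$V(U\bs H)$ of functions on a finite set.
 The traces are the sums along the fibers of the maps
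$W\bs H\rarrow U\bs H$, and the transfers are the pullbacks along these
maps.
 Hence $\Psi(M)=V[[H]]$ and $\Phi(P)=V(H)$, and $\alpha_U$ and $\beta_U$
are the identity maps.
 These identifications respect the contraaction and the action, as one
sees on the spaces $V(H/U)$ for normal $U$, where $1_Uh=h1_U$.
 Finally, the first map in~\eqref{unit-counit} is
$\varinjlim_U\alpha_U$, and the second one is $\varprojlim_U\beta_U$,
since $P=\varprojlim_UP_U$.
\end{proof}

\Section{Duality on Invariants} \label{duality-secn}

 For a smooth $G$-module $M$, put $M^*=\Phi(M^\vee)$.
 The next proposition is the main step of the proof.

\begin{prop} \label{key-prop}
 Let $M$ be an $H$-injective smooth $G$-module.  Then \par
\textup{(a)} the module $M^*$ is $H$-injective, and there are natural
isomorphisms $(M^*)^U\simeq(M^U)^\vee$; \par
\textup{(b)} there is a natural $G$-module morphism
$\eta\colon M\rarrow M^{**}$ whose restriction to the $U$-invariants is,
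for every $U$, the canonical map $M^U\rarrow(M^U)^{\vee\vee}$.
\end{prop}

\begin{proof}
 Part~(a): by Lemma~\ref{hom-lemma}, the contramodule $M^\vee$ is
$H$-projective and $(M^\vee)_U=(M^U)^\vee$.
 Apply Proposition~\ref{underived-prop}.

 Part~(b): the isomorphism of part~(a) is given by the pairing
$$
 (M^*)^U\times M^U\rarrow k,\qquad
 \langle1_U\ot\lambda,\,m\rangle_U=\lambda(m),\quad\lambda\in M^\vee.
$$
 The three identities~\eqref{indicators} say that
$\tr(1_W\ot\lambda)=1_U\ot\lambda$, that
$1_U\ot\lambda=1_W\ot\sum_{u\in W\bs U}u\lambda$, and that
$g(1_U\ot\lambda)=1_{gUg^{-1}}\ot g\lambda$.
 Therefore, for $W\subset U$,
\begin{alignat}{2}
 \langle\xi,m\rangle_W&=\langle\tr\xi,m\rangle_U, &\qquad&
 \xi\in(M^*)^W,\ \ m\in M^U, \label{first} \\
 \langle\xi,m\rangle_W&=\langle\xi,\tr m\rangle_U, &&
 \xi\in(M^*)^U,\ \ m\in M^W, \label{second} \\
 \langle g\xi,gm\rangle_{gUg^{-1}}&=\langle\xi,m\rangle_U, &&
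 \xi\in(M^*)^U,\ \ m\in M^U, \label{third}
\end{alignat}
where in the last line $U\subset H\cap g^{-1}Hg$.
 All of this applies to $M^*$ in place of $M$ as well.

 For $m\in M^U$, let $\eta_U(m)\in(M^{**})^U$ be the unique element
such that
$$
 \langle\eta_U(m),\xi\rangle_U=\langle\xi,m\rangle_U
 \qquad\text{for all $\xi\in(M^*)^U$}.
$$
 If $W\subset U$ and $\xi\in(M^*)^W$, then \eqref{second} for $M^*$
and~\eqref{first} for $M$ give
$$
 \langle\eta_U(m),\xi\rangle_W=\langle\eta_U(m),\tr\xi\rangle_U
 =\langle\tr\xi,m\rangle_U=\langle\xi,m\rangle_W.
$$
 So $\eta_U(m)=\eta_W(m)$, and the maps $\eta_U$ glue to a natural
linear map~$\eta$.
 It commutes with every $g\in G$ by~\eqref{third}, applied with
a sufficiently small~$U$.
\end{proof}

\Section{Derived Equivalence and Biduality} \label{derived-secn}

 From now on, $H$ has finite $k$-cohomological dimension~$n$, that is,
the abelian category $H\smooth_k$ has homological dimension~$n$.

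\subsection{Derived equivalence}
 Truncating an injective resolution of the trivial module in
$G\smooth_k$, we obtain an exact sequence
$$
 0\rarrow k\rarrow I^0\rarrow\dotsb\rarrow I^n\rarrow0
$$
of smooth $G$-modules in which all the $I^j$ are $H$-injective.
 As a sequence of vector spaces, it splits.
 So for any complexes of smooth modules $M^\bu$ and contramodules $P^\bu$
there are functorial quasi-isomorphisms
\begin{equation} \label{resolutions}
 M^\bu\rarrow M^\bu\ot_kI^\bu,\qquad\Hom_k(I^\bu,P^\bu)\rarrow P^\bu.
\end{equation}
 By Lemma~\ref{hom-lemma}(b), these are resolutions by complexes of
$H$-injective and $H$-projective objects, respectively.
 They preserve boundedness on either side.
 The same construction for the group $H$ shows that every
$H$-contramodule has projective dimension at most~$n$.

\begin{lem} \label{homotopy-lemma}
 A quasi-isomorphism between complexes of $H$-injective modules, or
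between complexes of $H$-projective contramodules, is a homotopy
equivalence over~$H$.
\end{lem}

\begin{proof}
 Over $H$, the cone is an acyclic complex of injectives (respectively,
projectives).
 Each of its objects of cocycles is an $n$-th cosyzygy (syzygy), hence
is injective (projective).
 So the cone is contractible.
\end{proof}

\begin{thm} \label{derived-equivalence}
 For\/ $\star=\bb$, $+$, $-$, or\/ $\varnothing$, the derived functors
of\/ $\Psi$ and\/ $\Phi$ are mutually inverse triangulated equivalences
$$
 \boR\Psi\colon\sD^\star(G\smooth_k)\,\simeq\,
 \sD^\star(G\contra_k):\!\boL\Phi.
$$
 They are computed termwise on complexes of $H$-injective and
$H$-projective objects, and they commute with the restriction to~$H$.
\end{thm}

\begin{proof}
 In view of~\eqref{resolutions}, the two derived categories are
the localizations at the quasi-isomorphisms of the homotopy categories
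of complexes of $H$-injective modules and of $H$-projective
contramodules.
 By Proposition~\ref{underived-prop}, $\Psi$ and $\Phi$ are mutually
inverse equivalences between these homotopy categories.
 They commute with the restriction to $H$ by Lemma~\ref{limit-lemma}, so
they preserve quasi-isomorphisms by Lemma~\ref{homotopy-lemma}.
\end{proof}

 These are the functors of~\cite[Theorem~4.1]{Psm}, since our
resolutions are among those allowed in the construction given there.

\subsection{Biduality}
 Consider the triangulated functor
$$
 \Delta\colon\sD(G\smooth_k)^\sop\rarrow\sD(G\smooth_k),\qquad
 \Delta(M^\bu)=\boL\Phi(M^{\bu\vee}).
$$
 It preserves the bounded derived category.
 If $M^\bu$ has $H$-injective terms, then $M^{\bu\vee}$ has
$H$-projective terms, so $\Delta(M^\bu)=(M^\bu)^*$ is again a complex
with $H$-injective terms.
 Thus the maps $\eta$, taken with the usual signs in the biduality map
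for complexes of vector spaces, define a morphism of triangulated
functors $\eta\colon\mathrm{Id}\rarrow\Delta\Delta$.

 For a complex with $H$-injective terms, the hypercohomology
$H^i(U,M^\bu)$ is the cohomology of the complex $(M^\bu)^U$.
 Adapting the terminology of~\cite{SS}, we call a complex of smooth
$G$-modules \emph{globally admissible} if $H^i(U,M^\bu)$ is
finite-dimensional for all~$i$ and all open $U\subset H$.
 Such complexes form a triangulated subcategory of $\sD(G\smooth_k)$.

\begin{thm} \label{biduality-theorem}
 For any complex of smooth $G$-modules $M^\bu$, one has
$$
 H^i(U,\Delta M^\bu)\simeq H^{-i}(U,M^\bu)^\vee.
$$
 The morphism $\eta\colon M^\bu\rarrow\Delta\Delta M^\bu$ is
an isomorphism if and only if $M^\bu$ is globally admissible.
 Hence $\Delta$ is an involutive auto-anti-equivalence of the category
of globally admissible complexes, and of its subcategory of bounded
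ones.
\end{thm}

\begin{proof}
 We can assume that $M^\bu$ has $H$-injective terms.
 The first assertion then follows from Proposition~\ref{key-prop}(a),
and it shows that $\Delta$ preserves global admissibility.

 The map $\eta$ is a quasi-isomorphism if and only if it is one on
the $U$-invariants for every~$U$.
 Indeed, the ``only if'' holds by Lemma~\ref{homotopy-lemma}, and
the ``if'' holds because a complex of smooth modules is the directed
union of its subcomplexes of invariants.
 By Proposition~\ref{key-prop}(b), the map induced on the cohomology of
the $U$-invariants is the canonical map
$H^i(U,M^\bu)\rarrow H^i(U,M^\bu)^{\vee\vee}$.
 It is bijective exactly when $H^i(U,M^\bu)$ is finite-dimensional.
\end{proof}

\begin{rem}
 Proposition~\ref{key-prop} and its proof remain valid with
$\Hom_k({-},V)$ in place of $({-})^\vee$.
 The identity $(\eta_M)^*\circ\eta_{M^*}=\mathrm{id}$ holds, since on
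the invariants it is the corresponding identity for vector spaces.
 So the functor $\boL\Phi\circ\Hom_k({-},V)$ is right self-adjoint, which
recovers~\cite[Proposition~4.2]{Psm}.
\end{rem}

\Section{Involutive Triangulated Duality} \label{involutive-secn}

\subsection{Admissibility conditions}
 We use the definitions of~\cite[Sections~5.4--5.6]{Psm}.
 A smooth module $M$ is \emph{admissible} if all the spaces $M^U$ are
finite-dimensional.
 It is \emph{admissibly copresented} if, over $H$, it is the kernel of
a morphism of admissible injective $H$-modules.
 A contramodule $P$ is \emph{contraadmissible} if all the spaces $P_U$
are finite-dimensional.
 It is \emph{contraadmissibly presented} if, over $H$, it is
the cokernel of a morphism of contraadmissible projective
$H$-contramodules.
 The group $H$ is \emph{quasi-cocoherent} over~$k$ if the cokernel of
any morphism of admissibly copresented $H$-modules is admissibly
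copresented.

 Let $\sD^\bb_\acp(G\smooth_k)$ and $\sD^\bb_\caap(G\contra_k)$ be
the full subcategories of the bounded derived categories formed by
the complexes with admissibly copresented and with contraadmissibly
presented cohomology, respectively.

\begin{lem} \label{acp-lemma}
 Let $H$ be quasi-cocoherent.
 Then a bounded complex of smooth $G$-modules belongs to\/
$\sD^\bb_\acp(G\smooth_k)$ if and only if it is globally admissible.
\end{lem}

\begin{proof}
 We can assume that $G=H$.
 Let $N$ be an admissible module and $E$ its injective hull.
 For normal $U$, the $k[H/U]$-module $E^U$ is an essential extension of
the finite-dimensional module $N^U$, so it is finite-dimensional.
 Thus $E$ is admissible.
 For every $U$ there is an exact sequence
\begin{equation} \label{shift}
 0\rarrow N^U\rarrow E^U\rarrow(E/N)^U\rarrow H^1(U,N)\rarrow0,
\end{equation}
and $H^{i+1}(U,N)\simeq H^i(U,E/N)$ for $i\ge1$.

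 If $N$ is admissibly copresented, then so is $E/N$, by
quasi-cocoherence.
 Induction on~$i$, for all such $N$ at once, shows that the spaces
$H^i(U,N)$ are finite-dimensional.
 A bounded complex is an iterated extension of shifts of its cohomology
modules, so the ``only if'' follows.

 Conversely, let $M^\bu$ be bounded and globally admissible, and let $N$
be its lowest nonzero cohomology module, in degree~$a$.
 The distinguished triangle
$N[-a]\rarrow M^\bu\rarrow\tau_{>a}M^\bu$ gives
$$
 N^U\simeq H^a(U,M^\bu),\qquad
 H^1(U,N)\hookrightarrow H^{a+1}(U,M^\bu).
$$
 So $N$ is admissible, and by~\eqref{shift}, so is $E/N$.
 Embedding $E/N$ into its injective hull, we see that $N$ is admissibly
copresented.
 By the previous paragraph, $N$ is globally admissible, hence so is
$\tau_{>a}M^\bu$.
 We conclude by induction on the number of nonzero cohomology modules.
\end{proof}

\begin{lem} \label{caap-lemma}
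 An $H$-contramodule is contraadmissibly presented if and only if it is
isomorphic to $N^\vee$ for an admissibly copresented $H$-module~$N$.
\end{lem}

\begin{proof}
 By Lemma~\ref{hom-lemma}, the dual of an admissible injective module is
a contraadmissible projective contramodule.
 This proves the ``if''.

 Let $F$ be a contraadmissible projective $H$-contramodule.
 By Propositions~\ref{underived-prop} and~\ref{key-prop}, the modules
$J=\Phi(F)$ and $J^*$ are admissible and injective, and
$\eta\colon J\rarrow J^{**}$ is an isomorphism.
 Hence, naturally in $F$,
$$
 F\simeq\Psi(J)\simeq\Psi(J^{**})=\Psi\Phi\bigl((J^*)^\vee\bigr)
 \simeq(J^*)^\vee.
$$
 The cokernel of a morphism $F_1\rarrow F_0$ of such contramodules is
therefore dual to the kernel of $\Phi(F_0)^*\rarrow\Phi(F_1)^*$.
\end{proof}

\subsection{The main theorem}

\begin{thm} \label{main-theorem}
 Let $k$ be a field and $G$ a locally profinite group with a compact
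open subgroup $H$ that has finite $k$-cohomological dimension and is
quasi-cocoherent over~$k$.
 Then $\Delta$ is an involutive triangulated auto-anti-equivalence of\/
$\sD^\bb_\acp(G\smooth_k)$, and the functor $M^\bu\mapsto M^{\bu\vee}$
is a triangulated equivalence
$$
 \sD^\bb_\acp(G\smooth_k)^\sop\,\simeq\,\sD^\bb_\caap(G\contra_k).
$$
\end{thm}

\begin{proof}
 The first assertion is Theorem~\ref{biduality-theorem} combined with
Lemma~\ref{acp-lemma}.

 The dualization functor takes $\sD^\bb_\acp(G\smooth_k)$ into
$\sD^\bb_\caap(G\contra_k)$ by Lemma~\ref{caap-lemma}.
 It is fully faithful there, because its composition with
the equivalence $\boL\Phi$ is~$\Delta$.

 Let $P^\bu\in\sD^\bb_\caap(G\contra_k)$.
 We claim that the bounded complex $\boL\Phi(P^\bu)$ is globally
admissible.
 This property depends only on the restriction to $H$ and is preserved
by shifts and extensions, so we can assume that $G=H$ and $P^\bu$ is
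a single contramodule.
 By Lemma~\ref{caap-lemma}, it has the form $N^\vee$ with $N$ admissibly
copresented.
 Then $\boL\Phi(N^\vee)=\Delta N$ is globally admissible by
Lemma~\ref{acp-lemma} and Theorem~\ref{biduality-theorem}.

 It follows that $M^\bu=\Delta\boL\Phi(P^\bu)$ belongs to
$\sD^\bb_\acp(G\smooth_k)$, and
$\boL\Phi(M^{\bu\vee})=\Delta M^\bu\simeq\boL\Phi(P^\bu)$.
 Thus $M^{\bu\vee}\simeq P^\bu$.
\end{proof}

\begin{rem}
 The subgroup $H$ does not appear in~\cite[Theorem~6.3]{Psm}, because
the finiteness conditions are shown there to be independent of it.
 Our proof does not rely on this independence.
 Suppose that the conditions are defined using an arbitrary compact open
subgroup $K$, and choose an open subgroup $H\subset K$ of finite
$k$-cohomological dimension.
 A bounded globally admissible complex has finite-dimensional
hypercohomology spaces for every open subgroup $K'\subset K$, by
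the Hochschild--Serre spectral sequence for an open normal subgroup of
$K'$ contained in~$H$.
 So the proof of Lemma~\ref{acp-lemma} applies to~$K$.
 Lemma~\ref{caap-lemma} only uses Sections~\ref{modules-secn}
and~\ref{duality-secn}, so it holds for $K$, too.
 In the proof of Theorem~\ref{main-theorem}, one then reduces to $G=K$.
\end{rem}

\begin{ex}
 Let $G$ be a $p$-adic Lie group and $H$ a torsion-free open pro-$p$
subgroup.
 If $\operatorname{char}k\ne p$, then $H\smooth_k$ is semisimple.
 If $\operatorname{char}k=p$, then $H$ has finite cohomological
dimension and $k[[H]]$ is Noetherian, by the theorems of Lazard and
Serre (see~\cite[Sections~2--3]{SS}).
 In both cases, quotients of admissible $H$-modules are admissible.
 Using injective hulls as in Lemma~\ref{acp-lemma}, one sees that
admissible modules are admissibly copresented, and so $H$ is
quasi-cocoherent.
 Theorem~\ref{main-theorem} then provides an involutive duality on
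the bounded complexes with admissible cohomology.

 In characteristic~$p$, an unbounded complex is also globally admissible
if and only if its cohomology modules are admissible, by
\cite[Proposition~4.8]{SS} and a theorem of Bhatia~\cite{Bha}.
 So Theorem~\ref{biduality-theorem} covers such complexes as well.
\end{ex}

\bigskip
\end{document}
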